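\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Summation of Branching Asymptotics]{Summation of Branching Asymptotics on Manifolds with Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

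\begin{abstract}
We sum the divergent branching expansions of solutions to analytic elliptic equations on a wedge. For linear and fully nonlinear equations with a conormal symbol of self-adjoint type, explicit finite means converge geometrically to the solution, uniformly along the edge. For linear equations with real characteristic roots we also admit complex exponents.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A solution of an analytic elliptic equation is the sum of its Taylor series. Near an edge the Taylor series gives way to a more complicated expansion. Let $X$ be a closed manifold and $\Omega\subseteq\R^q$ an open set. On the stretched wedge $\R_+\times X\times\Omega$ consider an elliptic edge-degenerate equation, linear or not,
\begin{equation}\label{eq}
\cF\big(r,x,y,(r^{|\alpha|}D^j\partial_y^\alpha\nabla_x^ku)_{j+|\alpha|+k\le\mu}\big)=0,\qquad D:=r\partial_r .
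\end{equation}
The expected behaviour of $u$ as $r\to0$ is
\begin{equation}\label{as}
u\sim\sum_{p\in\Lambda(y)}u_p,\qquad u_p=r^p\sum_{k=0}^{k_p(y)}c_{pk}(x,y)\log^kr .
\end{equation}
The exponents move with $y$. Where they meet, the number of logarithms jumps and the coefficients may be unbounded. For linear equations this branching has been described by means of analytic functionals by Rempel and Schulze \cite{RS}, \cite{S}; our starting point is the paper of Schulze and Volpato \cite{SV}, see also \cite{ST}. Other descriptions are due to Costabel and Dauge \cite{CD}, Maz'ya and Rossmann \cite{MR}, and Krainer and Mendoza \cite{KM}. For constant exponents see Mazzeo \cite{M}.

These theories describe $u$ modulo a remainder which is flat to some order. We ask whether \eqref{as} represents $u$ itself when $\cF$ is analytic. Ordinary convergence fails, even for integer exponents and for any bracketing of consecutive terms, cf.\ Proposition \ref{div}. Nevertheless the answer is positive. For an integer $\kappa$ put
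\begin{equation}\label{means}
\begin{gathered}
Q_N(z):=c_N\int_z^{2N}(t-N)^{\kappa N}(2N-t)^{\kappa N}dt,\qquad Q_N(N)=1,\\
T_Nu:=\sum_{p\le N}u_p+\sum_{N<p<2N}Q_N(D)u_p .
\end{gathered}
\end{equation}
Thus $T_Nu$ is a finite sum, obtained linearly from the expansion at the single point $y$. Our main result, Theorem \ref{main}, states that for every sufficiently large $\kappa$
\begin{equation}\label{geom}
|u-T_Nu|\le(Cr)^N\qquad\text{for all }N\ge1,\ 0<r\le r_1,
\end{equation}
locally uniformly in $y$, branching points included. There is no arithmetic or separation condition on the exponents, and no analyticity is needed in $x$. We assume that $u$ has positive weight, that the principal edge symbol of the linearisation is injective, and that the inverse of the conormal symbol grows at most polynomially towards the real axis. The last condition forces the exponents to be real. It holds when the conormal symbol comes from a self-adjoint operator on $X$, as for Laplace and Dirac operators.

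For linear equations a condition on the principal symbol can replace it. Then the exponents may branch into the complex plane, and other finite means converge almost geometrically, cf.\ Theorem \ref{cplx}. We do not obtain summability for nonlinear equations with non-real exponents, nor for arbitrary elliptic principal symbols. The existence of the branching expansion \eqref{as} for nonlinear equations is proved without these restrictions.

The earlier results on convergence that we know of concern special geometries. For $\dim X=0$ there are convergent representations in the theory of Fuchsian equations \cite{GT}, \cite{Ma}. Expansions at analytic corners in the plane go back to Wasow and Lehman, cf.\ \cite{Le}. For the planar Dirichlet problem Kaiser \cite{K} obtained quasi-analyticity by continuation to the Riemann surface of the logarithm. Costabel, Dalla Riva, Dauge and Musolino found convergent expansions for the Laplacian on perturbed plane sectors, where resonant terms are grouped into packets \cite{C1}, and on perturbed cones when the right hand side vanishes near the tip \cite{C2}. Closest in spirit is \'Ecalle's compensation of small denominators for local vector fields \cite{E}, where spiral domains like the one in Theorem \ref{main} occur.

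Our method is to treat the Mellin transform as a Borel transform. Outside a thin sector containing the exponents we estimate it in a convolution algebra, with polynomial control in the opening of the sector. The resulting growth near the real axis is cancelled by the zeros of $Q_N$ and $1-Q_N$. Several ingredients are borrowed. Resolvent estimates in sectors were used in this context by Agmon and Nirenberg \cite{AN}. The convolution norm is modelled on that of Costin and Tanveer \cite{CT}, and the weights in $y$ are Nagumo's \cite{N}. The means are of de la Vall\'ee Poussin type, with smoothness growing in $N$ as for the cut-off functions of Ehrenpreis. Analyticity in $y$, known for linear problems in polyhedra \cite{CDN}, comes from the parameter trick of Angenent \cite{A} in the local form of Escher, Pr\"uss and Simonett \cite{EPS}. The treatment of complex exponents adapts Lidskii's summation of root vector expansions \cite{Li}.

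The material is arranged in two sections. In Section 1.1 we fix the hypotheses and give examples. Section 1.2 establishes branching asymptotics for nonlinear equations, and Section 1.3 contains the main estimate. In Section 2.1 we derive analyticity along the edge from injectivity of the edge symbol. The summation theorems are proved in Sections 2.2 and 2.3. In Section 2.4 we apply them to edge metrics, to domains with curved edges, and to minimal submanifolds with conical singularities.

\section{Mellin transforms of solutions}

\subsection{Setting and examples}
Let $n:=\dim X$. We admit systems, and we admit $q=0$, the case of a conical point. On $\C^q$ we use the maximum norm. Let $\cJ u$ be the collection of derivatives in \eqref{eq}. We always assume that $\cF$ is smooth, that it is holomorphic in $(r,y,\cJ)$ in a complex neighbourhood of $\{r=0,\,y\in\Omega,\,\cJ=0\}$, and that $\cF(0,x,y,0)=0$. A smooth function $u$ has \emph{weight} $\gamma$ if $r^{|\alpha|}D^j\partial_y^\alpha\nabla_x^ku=O(r^\gamma)$ as $r\to0$ for all $j,\alpha,k$, locally uniformly in $y\in\Omega$.

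The linearisation of \eqref{eq} at $r=0$, $\cJ=0$ has the form $\sum a_{j\alpha}(y)r^{|\alpha|}D^j\partial_y^\alpha$ with $a_{j\alpha}(y)\in\mathrm{Diff}^{\mu-j-|\alpha|}(X)$. The equation is \emph{elliptic} if $\sum\sigma_\psi(a_{j\alpha}(y))(x,\xi)(i\xi_0)^j(i\eta)^\alpha$ is invertible for real $(\xi_0,\xi,\eta)\ne0$. Up to the usual factor $r^{-\mu}$, the principal edge symbol and the conormal symbol are
\begin{equation}\label{symb}
\sigma_\wedge(y,\eta):=\sum_{j,\alpha} a_{j\alpha}(y)(ir\eta)^\alpha D^j,\qquad h(y,z):=\sum_ja_{j0}(y)z^j .
\end{equation}

Most arguments use only an abstract form of the equation. Let $E_\mu\hookrightarrow\dots\hookrightarrow E_0$ and $E'$ be complex Banach spaces. Put $J_{j\alpha}u:=r^{|\alpha|}D^j\partial_y^\alpha u$, and regard $Ju:=(J_{j\alpha}u)_{j+|\alpha|\le\mu}$ as a function with values in $\mathbf E:=\prod E_{\mu-j-|\alpha|}$. We consider
\begin{equation}\label{abs}
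F(r,y,Ju)=0,
\end{equation}
where $F$ is holomorphic near $\{0\}\times\Omega\times\{0\}\subset\C\times\C^q\times\mathbf E$ with values in $E'$, and $F(0,y,0)=0$. Equation \eqref{eq} is of this kind with $E_k=H^{s+k}(X)$ and $E'=H^s(X)$ for any integer $s>n/2$, since $H^s(X)$ is a Banach algebra. With $V=(r,Ju)$, Taylor's formula reads
\begin{equation}\label{taylor}
F(r,y,Ju)=h(y,D)u+\sum_{\alpha\ne0}a_{j\alpha}(y)J_{j\alpha}u+f_1(y)r+\sum_{k\ge2}F_k(y)(V,\dots,V).
\end{equation}
Here $F_k(y)$ is $k$-linear, of norm at most $C^k$ locally uniformly in $y$. This formula defines $a_{j\alpha}$ and $h$ in the abstract case.

\begin{defn}
For open $W\subseteq\C^q$ and a Banach space $E$ let $\cO^\beta(W,E)$ be the space of smooth functions $v:(0,r_0]\times W\to E$, for some $r_0>0$, which are holomorphic in $y$ and satisfy $D^jv=O(r^\beta)$ for all $j$, locally uniformly in $y$. A solution is \emph{tangentially analytic of weight} $\gamma$ if every point of $\Omega$ has a complex neighbourhood $W$ such that $u$ extends to an element of $\cO^\gamma(W,E_\mu)$.
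\end{defn}

For $\gamma>0$ the extension again solves \eqref{abs}. We fix $\delta>0$ and set
\begin{gather*}
\vartheta:=\min\{1,\delta\},\qquad \|v\|_z:=\sum_{j=0}^\mu\br z^j\|v\|_{E_{\mu-j}},\\
\Sigma_\eps:=\{|\im z|<\eps\re z\},\qquad Z_\eps:=\{\re z\ge0\}\setminus\Sigma_\eps .
\end{gather*}
The basic estimate for the conormal symbol is
\begin{equation}\label{res}
\|h(y,z)^{-1}f\|_z\le L\|f\|_{E'}\qquad\text{for }z\in Z_\eps,\ \re z\ge\delta .
\end{equation}
It includes the assertion that the inverse exists. Our \emph{standing assumption} is that $h(y,z):E_\mu\to E'$ is Fredholm for all $z$ and all $y$ in a complex neighbourhood of $\Omega$, and that on each compact subset of $\Omega$ the estimate \eqref{res} holds for some, possibly large, $\eps$ and $L$.

For elliptic equations \eqref{eq} this is automatic. Indeed, $a_{00}(y)$ is elliptic. Moreover, if
\begin{equation}\label{char}
\sum_j\sigma_\psi(a_{j0}(y))(x,\xi)z^j
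\end{equation}
is invertible for all $(\xi,z)\neq0$ with $z$ in a closed cone, then the inequality in \eqref{res} holds for large $z$ in that cone, locally uniformly in $y$ \cite{AV}. Ellipticity provides such a cone around the imaginary axis.

\begin{rem}\label{pert}
We have $\|(h(y,z)-h(y_0,z))v\|\le C|y-y_0|\,\|v\|_z$. Hence, if \eqref{res} holds at $y_0$ with $L\ge1$, it holds with $2L$ for complex $y$ with $|y-y_0|\le c/L$. The constant $c>0$ is locally uniform in $y_0$.
\end{rem}

\begin{defn}
The conormal symbol is \emph{tame}, with exponent $M\ge1$, if on each compact subset of $\Omega$ the estimate \eqref{res} holds for all $0<\eps\le1$ with $L=C\eps^{-M}$.
\end{defn}

\begin{lem}\label{tame}
Let $E'=E_0$, and let $S(y)$ be self-adjoint for a scalar product on $E_0$ which may depend on $y$. Assume that $E_k$ is the domain of $|S(y)|^{k/\mu}$, $0\le k\le\mu$, with locally uniformly equivalent norms. For $\mu=1$ the symbol $z-S(y)$ is tame. For $\mu=2$ and real $a$ the symbol $(z+a)^2-S(y)$ is tame if $S(y)\ge0$, and also if $a\ge0$ and $S(y)$ is locally uniformly bounded below. In all cases $\delta>0$ is arbitrary and $M=\mu$.
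\end{lem}
\begin{proof}
Let $z\in Z_\eps$, $\re z\ge\delta$. For real $p$ we have $|z-p|\ge|\im z|$ and $|z-p|\ge|p||\im z|/|z|$, whence $|z-p|\ge c\eps(|z|+|p|)$. The last inequality also holds for $p$ in a bounded subset of $\{\re p\le0\}$. For $\lambda$ in the spectrum of $S(y)$ it follows that $|z-\lambda|\ge c\eps(\br z+|\lambda|)$ and $|(z+a)^2-\lambda|\ge c\eps^2(\br z^2+|\lambda|)$, respectively. Now apply the spectral theorem.
\end{proof}

For the Sobolev scale on $X$ the assumption on $E_k$ holds for every self-adjoint elliptic operator $S(y)$ of order $\mu$.

\begin{ex}\label{LN}
Let $X=S^1$ and $g=dr^2+\theta(y)^2r^2dx^2+dy^2$ with $\theta>0$ analytic. For $v=r^{-1}(1+u)$ the equation $\Delta_gv=v^3$, of Loewner--Nirenberg type, becomes
\[
\big((D-1)^2+\theta^{-2}\partial_x^2-3\big)u+r^2\theta^{-1}\partial_y\cdot(\theta\,\partial_yu)=3u^2+u^3 .
\]
The conormal symbol is tame. Its positive roots are $1+(3+j^2/\theta(y)^2)^{1/2}$, $j\in\Z$. As $y$ varies they cross the sums of roots and integers which the equation generates.
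\end{ex}

Such crossings are not the only obstacle to convergence.

\begin{prop}\label{div}
Let $q=0$ and $X=S^1$. The elliptic equation
\[
D^2u+(1+re^{ix})\partial_x^2u=r^2e^{ix},
\]
whose conormal symbol is tame, has a solution of weight $1/2$ on $0<r<1/2$ with integer exponents such that $\|\sum_{p\le N}u_p(r,\cdot)\|_{L^2}\to\infty$ as $N\to\infty$, for every $r$.
\end{prop}
\begin{proof}
Let $v_1:=(r^2-r/2)/3$. For $j\ge2$ let $v_j$ be the bounded solution of $(D^2-j^2)v_j=(j-1)^2rv_{j-1}$ with $v_j(1/2)=0$. By induction $v_j=b_jr^{j+1}+r^jP_j(\log r)$ with polynomials $P_j$, where $b_1=1/3$ and $(2j+1)b_j=(j-1)^2b_{j-1}$. The maximum principle gives $|v_j|\le2^{-j}r^{1/2}$. The equations then give the same bound for $D^kv_j$, up to a polynomial factor in $j$. Thus $u=\sum_{j\ge1}v_je^{ijx}$ is a solution of weight $1/2$. It has an expansion with integer exponents, cf.\ Proposition \ref{exp}. The $N$th Fourier coefficient of $u-\sum_{p\le N}u_p$ is $b_Nr^{N+1}$, and $b_N/b_{N-1}\to\infty$.
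\end{proof}

Some hypothesis in the direction of the edge is also necessary. If $X$ is a point, $u=r\re\exp(-(r+iy)^{-1/2})$ has weight $1$ and solves $((D-1)(D-2)+r^2\partial_y^2)u=0$. Its expansion at $y=0$ vanishes, but $u(r,0)\ne0$.

\subsection{Branching asymptotics for nonlinear equations}
We use the Mellin transform in the form $\hat v(z):=\int_0^\infty r^{-z}v(r)\,dr/r$. The sign of $z$ is opposite to that in \cite{SV}, so that $r^p$ produces a pole at $p$. We have $\widehat{Dv}=z\hat v$ and $\widehat{rv}(z)=\hat v(z-1)$. If $v$ is given only near $r=0$, then $\hat v$ means $\widehat{\omega v}$ for a fixed cut-off function $\omega$ of small support. Another choice of $\omega$ changes $\hat v$ by an entire function.

We work in a small complex neighbourhood $W$ of a compact subset of $\Omega$, on which \eqref{res} holds for some $\eps$ and $L$. A \emph{root} at $y$ is a point $p$ where $h(y,p)$ is not invertible. Let $\Lambda(y)$ be the additive semigroup generated by $1$ and by the roots with $\re p\ge\delta$. By the analytic Fredholm theorem it has finitely many points in each left half-plane. Since $\Sigma_\eps$ is closed under addition,
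\begin{equation}\label{sector}
\Lambda(y)\subset\Sigma_\eps\quad\text{whenever \eqref{res} holds at }y.
\end{equation}

\begin{defn}
A monic polynomial $P(y,z)$ in $z$ with holomorphic coefficients is \emph{admissible} if its zeros lie in $\Lambda(y)$ for each $y$. Let $\cA^\beta$ be the space of all $v\in\cO^\vartheta(W,E)$ such that for every $\beta'<\beta$, near every point of $W$, we have $P(y,D)v\in\cO^{\beta'}$ for some admissible $P$. We set $\cA:=\bigcap_\beta\cA^\beta$.
\end{defn}

By Mellin inversion it is equivalent to ask, for every $\beta'<\beta$ and locally in $y$, for an admissible $P$ such that $P\hat v$ is holomorphic in $(y,z)$ for $\re z<\beta'$ and rapidly decreasing on vertical lines, locally uniformly in $(y,\re z)$. Choose $\beta''<\beta'$, as close to $\beta'$ as we like, such that $P(y,\cdot)$ has no zeros on $\re z=\beta''$ for $y$ near the given point. A shift of the line of integration gives
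\begin{equation}\label{dec}
v=s+w,\qquad s=-\frac1{2\pi i}\oint r^z\hat v(y,z)\,dz,\qquad P(y,D)s=0,\qquad w\in\cO^{\beta''},
\end{equation}
where the contour surrounds the zeros of $P$ to the left of that line. Thus $s$ is given by a holomorphic family of analytic functionals which is pointwise discrete and of bounded order, as in \cite{SV}. In particular, every $v\in\cA$ has an expansion \eqref{as}, with $v_p=-\operatorname{Res}_{z=p}r^z\hat v(y,z)$.

\begin{lem}\label{ops}
The space $\cA^\beta$ is preserved by $D$, by $\partial_y$, and by holomorphic operator functions of $y$. Multiplication by $r$ maps it to $\cA^{\beta+1}$. For $\beta>\vartheta$, every bounded bilinear product maps $\cA^\beta\times\cA^\beta$ to $\cA^{\beta+\vartheta}$.
\end{lem}
\begin{proof}
For $\partial_y$ use $P^2\partial_yv=P\partial_y(Pv)-(\partial_yP)Pv$. For the factor $r$ use $P(y,z-1)$. For the product decompose $v_i=s_i+w_i$ as in \eqref{dec}, with polynomials $P_i$ and a common $\beta''>\vartheta$ close to $\beta$. Then $s_1\in\cO^\vartheta$, and so $v_1v_2-s_1s_2=s_1w_2+w_1v_2\in\cO^{\beta''+\vartheta}$. The function $s_1s_2$ is annihilated by $\prod(D-p-p')$, where $p$ and $p'$ run over the zeros of $P_1$ and $P_2$ with multiplicities. This polynomial is symmetric in each set of zeros. Hence its coefficients are holomorphic, and it is admissible. The other assertions are immediate.
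\end{proof}

\begin{prop}\label{exp}
Every tangentially analytic solution of \eqref{abs} of weight $\gamma>\delta$ belongs to $\cA$.
\end{prop}
\begin{proof}
We have $u\in\cA^\gamma$. Suppose that $u\in\cA^\beta$ for some $\beta\ge\gamma$. Then $V=(r,Ju)\in\cA^\beta$. The terms of degree at least $k$ in \eqref{taylor} sum to an element of $\cO^{k\vartheta}$. Applying Lemma \ref{ops} to the finitely many other terms we obtain $h(y,D)u\in\cA^{\beta+\vartheta}$.

Fix $y_1\in W$ and $\gamma'\in(\delta,\gamma)$. The strip $\gamma'\le\re z\le\beta+\vartheta$ contains finitely many roots at $y_1$. Near each of them a Schur complement reduces the inversion of $h(y,z)$ to that of a holomorphic square matrix. We apply the Weierstrass preparation theorem to its determinant and multiply the resulting polynomials. For $y$ near $y_1$ this gives an admissible $P$ such that $Ph^{-1}$ is holomorphic on the strip. It has polynomial growth there by \eqref{res}.

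Now $h\hat u$ differs from the Mellin transform of $h(y,D)u$ by an entire function, rapidly decreasing on vertical lines, and $\hat u$ is already holomorphic for $\re z<\gamma$. Hence $u\in\cA^{\beta+\vartheta}$, and the assertion follows by induction.
\end{proof}

\subsection{Estimates outside a sector}
Let $y_0\in\Omega$, $0<\eps\le1$, and let $U:=\{|y-y_0|<\rho\}$ be a polydisc with $\overline U\subset W$ and $\Lambda(y)\subset\Sigma_\eps$ on $\overline U$. Put $d(y):=1-|y-y_0|/\rho$. For $\tau>0$, $N\ge0$ and $v\in\cA$ vanishing near $r=r_0$, and extended by zero, we set
\begin{equation}\label{norm}
[v]_N:=\sup\big\{\br z^2(\tau d(y))^{\re z}\|\hat v(y,z)\|:\ y\in U,\ z\in Z_\eps,\ \re z\le N\big\}.
\end{equation}
This is finite, because admissible polynomials have no zeros in $Z_\eps$ for $y\in\overline U$.

\begin{lem}\label{alg}
There is an absolute constant $C_0$ such that $[v_1v_2]_N\le C_0[v_1]_N[v_2]_N$ for every bilinear product of norm at most $1$.
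\end{lem}
\begin{proof}
Fix $y$. By symmetry it suffices to consider $z\in Z_\eps$ with $\im z\ge0$. We claim that
\begin{multline*}
2\pi i\,\widehat{v_1v_2}(z)=\int_{-i\infty}^0\hat v_1(w)\hat v_2(z-w)\,dw+z\int_0^1\hat v_1(tz)\hat v_2((1-t)z)\,dt\\
+\int_0^{i\infty}\hat v_1(z+w)\hat v_2(-w)\,dw .
\end{multline*}
On the positive imaginary axis this is the convolution theorem. Both sides are continuous on the closed sector in question and holomorphic in its interior. So they agree throughout, by the reflection principle.

In each integral the two arguments lie in $Z_\eps$ and have sum $z$. Therefore their real parts are at most $\re z$, and the weights multiply to $(\tau d(y))^{\re z}$. In the first and third integrals one argument has modulus at least $|z|$; in the second, one has modulus at least $|z|/2$. This supplies the factor $\br z^{-2}$, and the remaining factor is integrable with an absolute bound.
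\end{proof}

\begin{prop}\label{growth}
Let $u$ be a tangentially analytic solution of \eqref{abs} of weight $\gamma>\delta$, and let $K\subset\Omega$ be compact. There is a constant $C$ with the following property. If \eqref{res} holds at $y_0\in K$ with $0<\eps\le1$ and $L\ge1/\eps$, then
\begin{equation}\label{est}
\|\hat u(y_0,z)\|_{E_\mu}\le C\br z^{-2}\big(CL^{3/\vartheta}\big)^{\re z}\qquad\text{for all }z\in Z_\eps .
\end{equation}
\end{prop}
\begin{proof}
The constants $c,C$ will be independent of $y_0,\eps,L,\tau,N$. We take $\rho=c/L$. By Remark \ref{pert} the estimate \eqref{res} holds on $\overline U$ with $2L$, and by \eqref{sector} the semi-norms \eqref{norm} are available. Let $\omega_0$ be a cut-off function equal to $1$ on $[0,1]$ and supported in $[0,2]$. For small $\tau\le\rho$ put
\[
\omega_\tau(r):=\omega_0(r/\tau),\quad v:=\omega_\tau u,\quad V:=(\omega_\tau r,Jv),\quad g:=F(\omega_\tau r,y,Jv).
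\]
Let $\Theta(N)$ be the semi-norm $[v]_N$ formed with $\|\hat v(y,z)\|_z$. It is continuous for $N\ge\delta$. Indeed, the function under the supremum is continuous on $\overline U\times(Z_\eps\cap\{\re z\ge\delta\})$ and tends to zero as $|\im z|\to\infty$, uniformly for bounded $\re z$. For $\re z\le\delta$ the Mellin integrals of all $D^jv$ converge absolutely, and they give
\begin{equation}\label{start}
\Theta(\delta)\le C\tau^\gamma\le C\tau^\vartheta .
\end{equation}
We now estimate the terms of the expansion \eqref{taylor} of $g$.

By the equation, $g$ is supported in $\tau\le r\le2\tau$, where $D^jg=O(\tau^\vartheta)$. Moreover $(D-1)(\omega_\tau r)=rD\omega_\tau$, and $|z-1|\ge\eps/2$ on $Z_\eps$. Hence
\begin{equation}\label{e1}
[g]_N\le C\tau^\vartheta,\qquad[\omega_\tau r]_N\le CL\tau .
\end{equation}

Clearly $[J_{j0}v]_N\le\Theta(N)$. Let $k:=|\alpha|\ge1$. For $0\le\re z\le k$ the Mellin integral of $J_{j\alpha}v$ converges and contributes at most $C\tau^{k+\gamma}$ to the semi-norm. For $\re z\ge k$ the transform is $w^j\partial_y^\alpha\hat v(y,w)$ with $w:=z-k\in Z_\eps$. Put $\beta:=\re w$, and apply Cauchy's inequality on the polydisc around $y$ of radius $\rho d(y)/(\beta+2)$. On this polydisc $d^{-\beta}\le e\,d(y)^{-\beta}$. Since $|w|^j\|\cdot\|_{E_{\mu-j-k}}\le\br w^{-k}\|\cdot\|_w$, we obtain
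\[
\|w^j\partial_y^\alpha\hat v(y,w)\|_{E_{\mu-j-k}}\le C\Big(\frac{\beta+2}{\rho\,d(y)\br w}\Big)^k\br w^{-2}(\tau d(y))^{-\beta}\,\Theta(N).
\]
The quotient $(\beta+2)/\br w$ is bounded. Multiplication by $\br z^2(\tau d(y))^{\beta+k}$ therefore gives
\begin{equation}\label{e2}
[J_{j\alpha}v]_N\le C\tau^\vartheta+CL\tau\,\Theta(N)\qquad\text{for }\alpha\ne0 .
\end{equation}
In particular $[V]_N\le C(L\tau^\vartheta+\Theta(N))$.

Repeated use of Lemma \ref{alg}, with values in spaces of multilinear maps, yields $[F_k(V,\dots,V)]_N\le C^kC_0^{k-1}[V]_N^k$. We have $\|V\|\le Cr^\vartheta$, and $V$ vanishes for $r\ge2\tau$. Thus, for $\re z\le N$, the Mellin integral of the tail $\sum_{k\ge l}F_k(V,\dots,V)$ converges absolutely when $l$ is large, and it tends to zero as $l\to\infty$. So we may sum the estimates and get
\begin{equation}\label{e3}
\Big[\sum_{k\ge2}F_k(V,\dots,V)\Big]_N\le C[V]_N^2\qquad\text{if }[V]_N\le c .
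\end{equation}

Solve \eqref{taylor} for $h(y,D)v$, and use \eqref{res} for $\re z\ge\delta$ and \eqref{start} for $\re z\le\delta$. By \eqref{e1}--\eqref{e3},
\[
\Theta(N)\le CL\Big(L\tau^\vartheta+L\tau\,\Theta(N)+\big(L\tau^\vartheta+\Theta(N)\big)^2\Big),
\]
provided that $L\tau^\vartheta+\Theta(N)\le c$. Now fix $\tau$ by $\tau^\vartheta=c_1^2L^{-3}$, with a small constant $c_1$. Then $\Theta(N)\le c_1/L$ implies $\Theta(N)\le Cc_1^2/L\le c_1/(2L)$. By \eqref{start} and continuity, $\Theta(N)\le c_1/L$ for all $N$.

At $y=y_0$ this gives $\|\hat v(y_0,z)\|\le\br z^{-2}\tau^{-\re z}$. The function $(\omega-\omega_\tau)u$ is supported in $r\ge\tau$, so its transform is bounded by $C\br z^{-2}\tau^{-\re z}$. Since $\tau^{-1}=CL^{3/\vartheta}$, the proof is complete.
\end{proof}

Under the hypotheses of the proposition, Cauchy's theorem allows us to turn the two halves of the imaginary axis in the inversion formula. With $\partial\Sigma_\eps$ oriented upwards,
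\begin{equation}\label{inv}
u(r,y_0)=\frac1{2\pi i}\int_{\partial\Sigma_\eps}r^z\hat u(y_0,z)\,dz\qquad\text{for }0<r\le cL^{-3/\vartheta}.
\end{equation}

\section{Summation of branching asymptotics}

\subsection{Analyticity along the edge}
We say that the edge symbol is \emph{injective at the weight} $\delta$ if for all $y\in\Omega$ and $\eta\in\R^q$ the equation $\sigma_\wedge(y,\eta)v=0$ has no solution $v\ne0$ with $|v|\le Cr^\delta$ on $\R_+\times X$. The case $\eta=0$ excludes roots on the line $\re z=\delta$. In Example \ref{LN} the condition holds for $0<\delta<1+\sqrt3$. There the Fourier modes of $v$ are combinations of $rI_\nu(r|\eta|)$ and $rK_\nu(r|\eta|)$, or of $r^{1\pm\nu}$ if $\eta=0$, with $\nu\ge\sqrt3$.

\begin{thm}\label{tan}
Let \eqref{eq} be elliptic, with an edge symbol which is injective at the weight $\delta$. Then every solution of weight $\gamma>\delta$ is tangentially analytic of every weight $\gamma'<\gamma$. In particular, it has a branching expansion \eqref{as}.
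\end{thm}
\begin{proof}
Fix $y_0\in\Omega$, and put $A_0:=\sum a_{j\alpha}(y_0)r^{|\alpha|}D^j\partial_y^\alpha$ on $\R_+\times X\times\R^q$. Let $C_e^{k,1/2}$ be the H\"older spaces of the complete metric $r^{-2}(dr^2+dy^2)+g_X$, with a fixed metric $g_X$ on $X$. Both $A_0$ and this metric are invariant under the maps $(r,y)\mapsto(tr,ty+y')$. If $0<\sup r^{-\delta}|w|<\infty$, such a map and a scalar factor will arrange that $|w|\le r^\delta$ and $\max_x|w(1,x,0)|\ge1/2$. We call this normalising $w$.

We first show that $A_0w=0$ and $|w|\le r^\delta$ imply $w=0$, by a variant of Beurling's argument on spectra of bounded functions. Suppose that $w\neq0$, and consider the spectrum of $w$, that is, the support in $\eta$ of its Fourier transform with respect to $y$. If this is $\{0\}$, then $w$ does not depend on $y$, contrary to the hypothesis. Otherwise it contains a point $\eta_0\ne0$. Convolution in $y$ gives solutions $w_k\ne0$, bounded by multiples of $r^\delta$, with spectrum in $|\eta-\eta_0|\le1/k$. After normalising, the spectrum lies in $|\eta-t_k\eta_0|\le t_k/k$ for some $t_k>0$. By interior estimates a subsequence converges locally, and boundedly in $y$, to a solution $w_\infty\ne0$. Its spectrum is not empty, so the $t_k$ are bounded, and the spectrum is a single point $\eta$. Then $w_\infty=e^{iy\eta}v(r,x)$, again contrary to the hypothesis.

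It follows that
\begin{equation}\label{schauder}
\|w\|_{r^\delta C_e^{\mu,1/2}}\le C\|A_0w\|_{r^\delta C_e^{0,1/2}}\qquad\text{for }w\in r^\delta C_e^{\mu,1/2}.
\end{equation}
Indeed, the interior Schauder estimates give this with an extra term $C\sup r^{-\delta}|w|$. If \eqref{schauder} failed, there would be normalised functions $w_k$ with $A_0w_k\to0$, and a subsequence would converge locally to a solution of the kind just excluded.

Let $\cX\subset r^\delta C_e^{\mu,1/2}$ and $\cY\subset r^\delta C_e^{0,1/2}$ be the subspaces of functions supported in $B_\tau:=\{r\le\tau,\ |y-y_0|\le\tau\}$. Choose a real function $\varphi(r,y)$, smooth up to $r=0$, supported in $B_{\tau/2}$ and equal to $1$ near $(0,y_0)$. For small $\lambda\in\R^q$ put
\begin{equation}\label{psi}
\Psi_\lambda(r,x,y):=(r,x,y+\varphi(r,y)\lambda),\qquad w_\lambda:=u\circ\Psi_\lambda-u .
\end{equation}
Since $\gamma>\delta$, we have $w_\lambda\to0$ in $\cX$ as $\lambda\to0$. The diffeomorphism $\Psi_\lambda$ preserves the span of the vector fields $D,r\partial_y,\partial_x$. Hence $(\cJ u)\circ\Psi_\lambda=G_\lambda\cJ(u\circ\Psi_\lambda)$, where the matrix $G_\lambda(r,y)$ is smooth up to $r=0$ and extends holomorphically in $\lambda$. It is the identity for $\lambda=0$ and outside the support of $\varphi$. Set
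\[
\Phi(\lambda,w):=\cF\big(r,x,y+\varphi\lambda,G_\lambda\cJ(u+w)\big).
\]
The equation shows that $\cF(r,x,y,0)=O(r^\delta)$ for real $y$. By Taylor expansion in $r$ the same holds for complex $y$. Thus, for small $\tau$, the map $\Phi$ is holomorphic from a neighbourhood of $0\in\C^q\times\cX$ to $\cY$, and $\Phi(\lambda,w_\lambda)=0$ for real $\lambda$. The norm of $\partial_w\Phi(0,0)-A_0:\cX\to\cY$ is $O(\tau^\vartheta)$. So $\partial_w\Phi(0,0)$ is bounded below for small $\tau$, by \eqref{schauder}.

By Lemma \ref{ift} below, $w_\lambda$ extends holomorphically to small complex $\lambda$. Evaluation at $y=y_0$ shows that $u(r,x,y_0+\lambda)$ extends as well, with the bound $Cr^\delta$. Lemma \ref{interp} below now gives tangential analyticity, and Proposition \ref{exp} gives the expansion.
\end{proof}

\begin{lem}\label{ift}
Let $\cX,\cY$ be Banach spaces, and let $\Phi$ be holomorphic near $0\in\C^q\times\cX$ with values in $\cY$. Assume that $\Phi(0,0)=0$ and that $T:=\partial_w\Phi(0,0)$ is bounded below. If $\Phi(\lambda,w_\lambda)=0$ for small real $\lambda$, and $w_\lambda\to0=w_0$ as $\lambda\to0$, then $w_\lambda$ is given near $0$ by a convergent power series.
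\end{lem}
\begin{proof}
Write the equation as $Tw=G(\lambda,w)$, where $G$ and $\partial_wG$ vanish at $0$. The lower bound shows that small solutions are unique and that $w_\lambda=O(|\lambda|)$. Suppose that $w_\lambda=P_k(\lambda)+O(|\lambda|^{k+1})$ with a polynomial $P_k$ of degree at most $k$. Then $Tw_\lambda=G(\lambda,P_k(\lambda))+O(|\lambda|^{k+2})$. Passing to the quotient by the closed range of $T$, we see that the Taylor coefficients of $G(\lambda,P_k(\lambda))$ up to degree $k+1$ lie in this range. Their preimages define $P_{k+1}$.

We obtain a formal power series solution. The norms of its homogeneous parts are majorised by the coefficients of the analytic solution $\pi(t)$, $\pi(0)=0$, of a scalar equation $\pi=Ct+\sum_{k\ge2}C^k(t+\pi)^k$. So the series converges, and by uniqueness its sum is $w_\lambda$.
\end{proof}

\begin{lem}\label{interp}
Let $X$ be compact, possibly with boundary, and let $u$ have weight $\gamma\in\R$. Suppose that for small $R$ the function $y\mapsto u(R\,\cdot,\cdot,y)\in L^2([1,2]\times X)$ extends holomorphically to a fixed polydisc around $y_0$, with norm at most $CR^\beta$ for some $\beta\le\gamma$. Then for every $\gamma'<\gamma$ we have $D^j\nabla_x^ku=O(r^{\gamma'})$ for all $j,k$ on a smaller polydisc, independent of $j,k$.
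\end{lem}
\begin{proof}
Extend from $[1,2]\times X$ to a closed manifold by an operator which is bounded on all $H^l$, $l\ge0$. Let $U_i(y)$ be the part of the extension with frequencies of size $2^i$. Then $\|U_i(y)\|_{L^2}\le CR^\beta$ on the polydisc, and $\|U_i(y)\|_{L^2}\le C_lR^\gamma2^{-il}$ for real $y$ and all $l$. We apply the two-constants theorem on a half-disc in the complex line through $\re y$ and $y$. For any given $t\in(0,1)$ it gives
\[
\|U_i(y)\|_{L^2}\le C_lR^{t\gamma+(1-t)\beta}2^{-til}
\]
on a polydisc around $y_0$ which depends only on $t$. It remains to take $t$ close to $1$, to sum over $i$, and to use Sobolev's inequality.
\end{proof}

\subsection{Geometric convergence of the means}
We now prove the main result. By Theorem \ref{tan} it applies to every solution of weight $\gamma>\delta$ of an elliptic equation \eqref{eq} with tame conormal symbol whose edge symbol is injective at the weight $\delta$. Then $E_\mu=H^{s+\mu}(X)$, and \eqref{geom} follows. For $q=0$ no condition on the edge symbol is needed.

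\begin{thm}\label{main}
Let the conormal symbol of \eqref{abs} be tame with exponent $M$, and put $m:=3M/\vartheta$. Let $u$ be a tangentially analytic solution of weight $\gamma>\delta$, and let $K\subset\Omega$ be compact. Then the exponents in \eqref{as} are real, and the following assertions hold for $y\in K$.
\begin{itemize}
\item[(i)] The term $u_p$ contains only powers $\log^kr$ with $k+1\le mp$.
\item[(ii)] For every integer $\kappa\ge2m$ the means \eqref{means} are continuous in $y$, and there are constants $C,r_1>0$, independent of $y$, such that
\[
\|u(r,y)-T_Nu(r,y)\|_{E_\mu}\le(Cr)^N\qquad\text{for all }N\ge1,\ 0<r\le r_1 .
\]
\item[(iii)] The function $u(\cdot,y)$ has a bounded holomorphic extension to the domain $|r|(1+|\arg r|)^m<c$ on the Riemann surface of the logarithm, with $c>0$ independent of $y$.
\end{itemize}
\end{thm}
\begin{proof}
The exponents are real by \eqref{sector}. Let $z=\beta(1\pm i\eps)$ with $\beta>0$ and $0<\eps\le1$. Proposition \ref{growth} with $L=C\eps^{-M}$ gives
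\begin{equation}\label{key}
\|\hat u(y,z)\|\le C\br z^{-2}(C\eps^{-m})^{\beta}.
\end{equation}
Letting $\eps\to0$ with $\beta=p$, we see that the pole at $p$ has order at most $mp$. This proves (i).

On $\partial\Sigma_\eps$ we have $|r^z|\le(|r|e^{\eps|\arg r|})^{\re z}$. Thus \eqref{inv} extends $u$, with a bound independent of $\eps$, to $|\arg r|<1/\eps$, $|r|<c\eps^m$. The union of these sets contains the domain in (iii).

For (ii) write $Q=Q_N$. The normalising constant satisfies $c_N\le C^NN^{-2\kappa N-1}$. Integration along segments therefore gives, for $|z|\le3N$,
\begin{equation}\label{Q}
|1-Q(z)|\le C^N\Big|\frac{z-N}N\Big|^{\kappa N+1},\qquad|Q(z)|\le C^N\Big|\frac{z-2N}{2N}\Big|^{\kappa N+1}.
\end{equation}
Let $\Delta_\beta$ be the triangle $\overline{\Sigma}_1\cap\{\re z\le\beta\}$, and let $I_\beta$ be its vertical side. By \eqref{key}, \eqref{Q} and $\kappa\ge2m$,
\begin{equation}\label{sides}
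\|(1-Q)\hat u\|\le C^N\quad\text{on }I_N,\qquad\|Q\hat u\|\le C^N\quad\text{on }I_{2N}.
\end{equation}
In particular these products have no poles at $N$ and $2N$, respectively, and $Q(D)u_N=u_N$ if $N$ is an exponent. With clockwise orientation the residue theorem yields
\[
2\pi i\,T_Nu=\int_{\partial\Delta_N}(1-Q)\,r^z\hat u\,dz+\int_{\partial\Delta_{2N}}Q\,r^z\hat u\,dz .
\]
Continuity in $y$ follows by dominated convergence.

We subtract this formula from \eqref{inv} with $\eps=1$. The contributions of $\partial\Sigma_1\cap\{\re z\le N\}$ cancel. There remain the integrals over $I_N$ and $I_{2N}$, the integral of $(1-Q)r^z\hat u$ over $\partial\Sigma_1\cap\{N\le\re z\le2N\}$, and the integral of $r^z\hat u$ over $\partial\Sigma_1\cap\{\re z\ge2N\}$. On all these paths $\re z\ge N$. By \eqref{key}, \eqref{Q} and \eqref{sides}, each integral is bounded by $(Cr)^N$ for small $r$.
\end{proof}

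\begin{rem}
The solution is thus the sum of the normally convergent series $T_1u+\sum_{N\ge1}(T_{N+1}u-T_Nu)$. Its $N$th term is a finite combination of singular functions with exponents between $N$ and $2N+2$. In particular, the expansion at one point $y$ determines $u(r,y)$ for small $r$, without reference to the equation.
\end{rem}

\subsection{Complex exponents}
In this section \eqref{eq} is a linear elliptic equation $Au=f$. We say that its \emph{characteristic roots are real} if \eqref{char} is invertible for all $(x,\xi)\in T^*X$ and all non-real $z$. This holds when $A$ has the principal symbol of a Dirac operator, or of a power of the Laplacian, of an edge metric as in Section 2.4. The lower order terms are arbitrary. For an entire function $\chi$ we define $\chi(D)u_p$ by the finite sum $\sum_j\chi^{(j)}(p)(D-p)^ju_p/j!$.

\begin{thm}\label{cplx}
Let the characteristic roots be real, and let $u$ be a tangentially analytic solution of positive weight. Let $K\subset\Omega$ be compact and $\nu>1$. Then there are positive integers $k,\ell$, constants $C,r_1>0$, and numbers $b_N(y)\le N^\nu$ such that, with
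\[
\chi_N(z):=1-\big(1-e^{-((z+k)/N)^\ell}\big)^N,
\]
we have for all large $N$, all $y\in K$ and $0<r\le r_1$
\[
\Big\|u-\sum_{\re p<b_N(y)}\chi_N(D)u_p\Big\|_{H^{s+\mu}(X)}\le C2^{-N}.
\]
\end{thm}
\begin{proof}
Put $\varrho:=\mu(n+1)+2$. Choose $\ell\ge2$ with $(\nu-1)\ell>\nu\varrho$, and let $\eps:=\tan(\pi/(3\ell))$. By the result of \cite{AV} quoted above, the inequality in \eqref{res} holds for all large $z\in Z_\eps$. The function $r^ku$ solves a linear equation with conormal symbol $h(y,z-k)$. If $z\in Z_\eps$ and $\re z\ge k$, then $z-k\in Z_\eps$ and $|z-k|\ge\eps k$. For large $k$ the new equation therefore satisfies \eqref{res} on $K$ with this $\eps$ and with $\delta=k$.

We replace $u$ by $r^ku$, and accordingly $z+k$ by $z$ in $\chi_N$. Proposition \ref{growth} gives $\|\hat u\|\le C^{1+\re z}$ on $\partial\Sigma_\eps$, and \eqref{inv} holds. Lemma \ref{order} below provides $b\in[N^\nu,N^\nu+1]$ such that $\|\hat u\|\le\exp(CN^{\nu\varrho})$ on the segment $I:=\overline\Sigma_\eps\cap\{\re z=b\}$.

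By the residue theorem, $u-\sum_{\re p<b}\chi_N(D)u_p$ is a combination of three integrals. The first is that of $(1-\chi_N)r^z\hat u$ over $\partial\Sigma_\eps\cap\{\re z\le b\}$. The second is that of $r^z\hat u$ over the rest of $\partial\Sigma_\eps$. The third is that of $\chi_Nr^z\hat u$ over $I$.

For $z\in\overline\Sigma_\eps$ and $w=(z/N)^\ell$ we have $\re w\ge|w|/2$ and $|1-e^{-w}|\le\min\{|w|,2\}\le2|z|/N$. Hence
\[
|1-\chi_N(z)|\le(2|z|/N)^N\le2^{-N}e^{4|z|},\qquad|\chi_N(z)|\le2^Ne^{-|w|/2}.
\]
So the first two integrals are $O(2^{-N})$ for small $r$. The third is at most $2^{N+1}b\exp(CN^{\nu\varrho}-\frac12N^{(\nu-1)\ell})$, which is also $O(2^{-N})$. We set $b_N(y):=b-k$.
\end{proof}

\begin{lem}\label{order}
Let $u$ be a tangentially analytic solution of weight $\gamma>\delta$ of a linear elliptic equation. For all $y_0\in K$ and all large $R$ there is $b\in[R,R+1]$ such that $\|\hat u(y_0,z)\|\le\exp(CR^\varrho)$ for $\re z=b$, $|\im z|\le b$. The constants are uniform in $y_0$.
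\end{lem}
\begin{proof}
Fix $z_*$ such that $h(y,z_*)$ is invertible for $y\in K$, and write $h(y_0,z)h(y_0,z_*)^{-1}=1+T(z)$. The operator $T(z)$ maps $H^s$ to $H^{s+1}$, so its norm in the Schatten class of exponent $n+1$ is at most $C\br z^\mu$. The regularised determinant $e(z):=\det_{n+1}(1+T(z))$ is entire, and $e(z_*)=1$. Carleman's inequalities \cite[Section XI.9]{DS} give
\[
|e(z)|+\|e(z)(1+T(z))^{-1}\|\le C\exp\big(C\br z^{\mu(n+1)}\big).
\]
By Cartan's minimum modulus theorem \cite[Chapter I, Theorem 11]{L}, we have $\log|e(z)|\ge-CR^{\mu(n+1)}\log R$ for $|z|\le3R$ outside discs whose radii sum to at most $1/10$. The real parts of the points of these discs have measure at most $1/5$ modulo $\Z$. So we can choose $b\in[R,R+1]$ which avoids them modulo $\Z$ and has distance at least $1/10$ from $\Z$.

Let $z$ be as in the statement, and let $w=z-j$ with an integer $j\ge0$ and $\re w\ge\delta$. Then $\|h(y_0,w)^{-1}\|\le H:=\exp(R^{\varrho-1})$. By a Neumann series, $\|h(y,w)^{-1}\|\le2H$ for $|y-y_0|\le\rho:=c/(HR^\mu)$.

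A dilation of $r$ and a change of cut-off function affect the assertion only by terms and factors of size $C^R$. So we may assume that $f$ and the coefficients are holomorphic near $|r|\le2$, and that $\omega$ equals $1$ on $[0,1/2]$ and is supported in $[0,1]$. Then $A=h(y,D)+\sum_{l\ge1}r^lA_l(y,D,\partial_y)$, where $A_l$ has degree at most $\mu$ and coefficients of norm at most $C2^{-l}$. With $g:=A(\omega u)$ we obtain
\[
h(y,w)\hat u(y,w)=\hat g(y,w)-\sum_{l\ge1}A_l(y,w-l,\partial_y)\hat u(y,w-l).
\]
Termwise integration of the Taylor series of $f$ shows that $\|\hat g(y,w)\|\le C^R$ at the points $w=z-j$ in question. Also $\hat u$ is bounded for $\re w\le\delta$.

Starting from this half-plane, the recursion reaches $z$ in at most $b+1$ steps. At each step we shrink the radius in $y$ by $\rho/(b+2)$ and use Cauchy's inequality. Each step multiplies the previous bound by at most $CHR^\mu(R/\rho)^\mu$ and adds $HC^R$. Thus $\|\hat u(y_0,z)\|\le(CHR)^{CR}$, as claimed.
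\end{proof}

\subsection{Geometric equations}
Let $X$ be compact, possibly with boundary, and $n\ge1$. By an \emph{analytic edge metric} we mean a Riemannian metric $g$ whose coefficients in the coframe $dr,\,r\,dx,\,dy$ are smooth, holomorphic in $(r,y)$ near $\{0\}\times\Omega$, and agree at $r=0$ with those of $dr^2+r^2g_X(y)+g_\Omega$. The metric $g_X(y)$ on the base of the cone may vary with $y$. For the Laplacian of such a metric, finite energy replaces the hypotheses on the solution and on the symbols.

\begin{thm}\label{lap}
Let $g$ be an analytic edge metric, and let $f_0,f$ be smooth and holomorphic in $(r,y)$ near $\{0\}\times\Omega$. Let $u\in H^1(g)$ vanish on $\partial X$ and solve $\Delta_gu+f_0u=f$ weakly near the edge, the test functions being $H^1$ functions of small support which vanish on $\partial X$. Then, for a large integer $k$, Theorem \textup{\ref{main}} holds for $r^ku$ with $E_2=H^2(X)\cap H_0^1(X)$ and $m=6$.
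\end{thm}
\begin{proof}
Take $E_1=H^1_0(X)$, $E_0=E'=L^2(X)$ and $\delta=1$. After multiplication by $r^{k+2}$ the equation for $r^ku$ has the form \eqref{abs}. Its conormal symbol is $(z-k+a)^2-(a^2-\Delta_{g_X(y)})$ with $a=(n-1)/2$. This is a Fredholm family, tame with $M=2$ by Lemma \ref{tame}. Local elliptic estimates on unit balls of $r^{-2}g$ show that $u$ has weight $-(n+1+q)/2$. It remains to prove tangential analyticity when $q\ge1$.

Let $\cX$ be the space of test functions supported in $B_\tau$, and let $\Psi_\lambda,w_\lambda$ be as in \eqref{psi}. Then $w_\lambda\to0$ in $\cX$. Let $\Phi(\lambda,w)\in\cX'$ be the weak form of the equation pulled back by $\Psi_\lambda$, evaluated at $u+w$. The coefficients of $\Psi_\lambda^*g$ in the above coframe are bounded and holomorphic in $\lambda$. So $\Phi$ is holomorphic, and $\Phi(\lambda,w_\lambda)=0$. For small $\tau$, Poincar\'e's inequality in $y$ makes $\partial_w\Phi(0,0)$ coercive.

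Lemma \ref{ift} gives $\|\partial_y^\alpha u\|_{L^2(g)}\le C^{|\alpha|+1}\alpha!$ near $r=0$, $y=y_0$. By Sobolev's inequality in $y$, the function $u$ extends holomorphically in $y$ with values in $L^2(r^ndr\,dx)$. Lemma \ref{interp} completes the proof.
\end{proof}

The factor $r^k$ only shifts the exponents. The same means, with $\kappa=12$, work for all these metrics.

\begin{ex}
Let a domain in $\R^{q+2}$ be bounded near an edge by two analytic hypersurfaces which meet transversally, with opening angle $\theta(y)$. In polar coordinates $(r,\psi)$ on the normal planes of the edge the faces are $\psi=\psi_\pm(r,y)$, where $\psi_\pm$ are analytic up to $r=0$. The substitution $\psi=(1-x)\psi_-+x\psi_+$ turns the Euclidean metric into an analytic edge metric with $X=[0,1]$. Theorem \ref{lap} therefore sums the classical expansion for the Dirichlet problem with analytic right hand side, whose exponents $j\pi/\theta(y)+l$ cross as in \cite{CD}, \cite{MR}. The convergence is uniform across rational, Diophantine and Liouville values of $\theta(y)/\pi$.
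\end{ex}

\begin{ex}
Let $X$ be a closed minimal submanifold of a Euclidean unit sphere, and let $u(r,\cdot)$ be a section of its normal bundle in the sphere. The minimal submanifold equation for the graph $r(x+u(r,x))$ over the cone is of the form \eqref{eq} with $q=0$. Its conormal symbol is $(z+(n+1)/2)^2-S$, where $S$ is self-adjoint, elliptic and bounded below. It is tame by Lemma \ref{tame}, whether or not the cone is stable. Hence every minimal submanifold which is such a graph, with $u$ of positive weight, is recovered near the vertex from its expansion by \eqref{geom}.
\end{ex}

\end{document}
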